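# Homotopy Bott–Taubes classes of classical knots in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koytcheff constructed integral cohomology classes on the space of long knots in ℝ³ from a map of ring spectra, and proved a product formula for them. We construct a map of ring spectra that also respects the Browder bracket, and prove that it gives nonzero classes in every degree. In each fixed degree, the rank of the primitive integral classes of order at most n is eventually at least exp(c√n), for every c < π/√3. The classes detect a free Gerstenhaber algebra generated by infinitely many knots. The proof maps graph homology to the homology of planar braid groups.

## 1. Introduction

Let $\mathcal K$ be Budney's model for the space of long knots in $\mathbb R^3$. Its points are the self-embeddings of $\mathbb R\times D^2$ that are the identity outside $[-1,1]\times D^2$ and have framing number zero. The little squares operad $\mathcal C_2$ acts on it [Bu]. Since $\mathcal C_2(2)\simeq S^1$, the binary operation is a map
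$$\xi:S^1\times\mathcal K\times\mathcal K\to\mathcal K .$$
It induces the connected sum $ab$ and the Browder bracket $[a,b]$ on homology. A cohomology class $\alpha$ is *primitive* if its pullback under connected sum is $\alpha\times1+1\times\alpha$.

### Previous results

Koytcheff [K1] recast Bott–Taubes integration as a map of ring spectra. He obtained integral classes and a formula for their values on connected sums. He did not show that the classes are nonzero, and he proved that his multiplication does not extend to a $\mathcal C_2$-action. The strongest related results that I know are these.

* The construction factors through the Taylor tower [K2]. A gluing refinement gives nonzero integral classes for knots in $\mathbb R^N$ with $N>3$, but anomalous faces obstruct it for $N=3$ [K3].
* Koytcheff and Zhang [KZ] construct an $E_2$-action on the Taylor tower that is compatible with Budney's. They use it to detect a bracket first found by Sakai, which in $\mathbb R^3$ has degree one.
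* In degree zero, the homology Taylor tower gives all rational Vassiliev invariants [Vo]. The number of primitive ones of order $n$ is eventually at least $e^{c\sqrt n}$, for any $c<\pi\sqrt{2/3}$ [Da].
* In degree one, the Teiblum–Turchin cocycle is nonzero [Va, T1, Sa2]. The recent preprints [P1, P2] concern further 1-cocycles. I have seen only parts of these two, and claim no priority for the existence of further classes of degree one.

I know of no earlier proof that a primitive finite-type class of degree at least two is nonzero on $\mathcal K$. A calculation in graph cohomology is not enough for this, because the convergence theorems for the relevant spectral sequences require $N\ge4$.

### Results

**Theorem A.** There is a tower of finite homotopy ring spectra $\cdots\to\mathbf B_1\to\mathbf B_0=\mathbb S$ whose $k$-th layer is $\Sigma^{-k}\Sigma^\infty_+\mathrm{Conf}_k(\mathbb R^3)$. There are compatible ring maps $\tau:\Sigma^\infty_+\mathcal K\to\mathbf B_k$ and maps
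$$\omega:S^1_+\wedge\mathbf B_{k+1}\wedge\mathbf B_{k+1}\to\mathbf B_k$$
such that $\tau\xi\simeq\omega(1\wedge\tau\wedge\tau)$. Hence, for any commutative coefficient ring and any $\beta\in H^*\mathbf B_k$,
$$\langle\tau^*\beta,ab\rangle=\langle\omega^*\beta,[\mathrm{pt}]\times\tau_*a\times\tau_*b\rangle,$$
$$\langle\tau^*\beta,[a,b]\rangle=\pm\langle\omega^*\beta,[S^1]\times\tau_*a\times\tau_*b\rangle.$$

Over a field, the Künneth theorem expands both right sides as finite sums of products of values on $a$ and on $b$, as in the product formula of [K1].

We call the classes $\tau^*\beta$ *Bott–Taubes classes*. One of degree $d$ has *order at most $n$* if it comes from $\mathbf B_{2n-d}$. The main new results are the following.

**Theorem B.** Fix $d\ge0$ and $0<c<\pi/\sqrt3$. For all large $n$, the group $H^d(\mathcal K;\mathbb Z)$ contains at least $e^{c\sqrt n}$ primitive Bott–Taubes classes of order at most $n$ that are linearly independent over $\mathbb Q$. Consequently, the subalgebra of $H^*(\mathcal K;\mathbb Q)$ generated by Bott–Taubes classes contains a free graded-commutative algebra with infinitely many generators in every degree.

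**Theorem C.** There are knots $K_1,K_2,\dots$ such that every nonzero element of the free Gerstenhaber algebra over $\mathbb Q$ on the symbols $K_j$ gives a homology class on which some integral Bott–Taubes class is nonzero. In particular, for every $r$, the pullbacks of Bott–Taubes classes along
$$\mathcal C_2(r)\times\{(K_1,\dots,K_r)\}\to\mathcal K$$
span $H^*(\mathcal C_2(r);\mathbb Q)$.

**Theorem D.** The rational Hochschild homology of the Poisson operad with bracket of even degree contains a free Gerstenhaber algebra on infinitely many chord diagram classes. Hence, for odd $N\ge5$, the real homology of the space of long knots modulo immersions in $\mathbb R^N$, with its McClure–Smith operations, contains a free Gerstenhaber algebra on infinitely many generators.

The nonvanishing statements concern classes of infinite order. No claim is made about torsion.

**Why the target spectrum must change.** The classes $\tau^*ev^*\beta$ of [K1] are in fact constants. There $\beta$ is a class on the one-point compactification of $\mathrm{Conf}_{q+t}(\mathbb R^3)$, and one integrates over configurations whose first $q$ points lie on the knot. If $q\ge1$, translate the configuration by $(0,r,0)$, for $0\le r<\infty$. This homotopy is proper over compact families of knots, since the first point starts within bounded distance of the long axis. It is therefore a null-homotopy of the evaluation map. If $q=0$, the evaluation map does not depend on the knot. Our spectra retain the boundary faces that [K1] collapses.

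**Sources of the methods.** Theorem A combines Sinha's model [Si], the operations of McClure and Smith [MS], and a shrinking homotopy of the kind used in [BCKS, KZ]. Section 3 proves versions of results of Sakai [Sa1] and Volić [Vo] that do not require convergence. Section 4 follows Turchin [T2] and Willwacher [W2]. The main new argument is in Section 5. It extends to all homological degrees the thickening of diagrams to surfaces [BN], which was used for lower bounds in degree zero in [CD, Da].

## 2. Proof of Theorem A

### 2.1. The spectra

Let $\mathcal Q(s)\subset(S^2)^{\binom s2}$ be the closure of the set of direction vectors of configurations of $s$ points in $\mathbb R^3$. By [Si], $\mathcal Q(s)\simeq\mathrm{Conf}_s(\mathbb R^3)$, and these spaces form the Kontsevich operad. In $x\circ_i y$, directions within the inserted block come from $y$, and all others come from $x$. The direction $e_1$ defines an associative element $\mu\in\mathcal Q(2)$.

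Let $G=GL_3^+(\mathbb R)$, and let $PG$ be the contractible group of paths in $G$ starting at $1$. It acts on $\mathcal Q$ through the endpoint. Form the semidirect product operad
$$\mathcal O(s)=\mathcal Q(s)\times(PG)^s.$$
We call the last $s$ coordinates *frames*. In $x\circ_i y$, the $i$-th frame of $x$ acts on the directions and frames of $y$. The inclusion $\mathcal Q\to\mathcal O$ is an equivalence of multiplicative operads. The cofaces of $\mathcal O^\bullet$ are $\mu\circ_2x$, $x\circ_i\mu$ and $\mu\circ_1x$, and the codegeneracies forget a point.

Put $J=[-\infty,\infty]$ and $\Delta^s=\{t_1\le\dots\le t_s\}\subset J^s$. Let $\mathbf B_k$ be the orthogonal spectrum whose $j$-th space consists of the sequences
$$\big(x^s:\Delta^s\to S^j\wedge\mathcal O(s)_+\big)_{0\le s\le k}$$
that commute with cofaces. The restriction $\mathbf B_k\to\mathbf B_{k-1}$ is a levelwise fibration with fibres $\Omega^k(S^j\wedge\mathcal O(k)_+)$. This identifies the layers and shows that $\mathbf B_k$ is finite.

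Let $T$ be the space of sequences $(x^s:\Delta^s\to\mathcal O(s))_{s\ge0}$ commuting with cofaces and codegeneracies. Define $T_2$ similarly, using $s\le2$. There are evident maps $\Sigma^\infty_+T\to\mathbf B_k$.

### 2.2. The operations

Fix an increasing homeomorphism $\kappa:J\to[0,1]$. We parametrize each monotone path from $(-\infty,-\infty)$ to $(\infty,\infty)$ in $J^2$ as $t\mapsto(a,b)$, where
$$\kappa(a)+\kappa(b)=2\kappa(t).$$
For $u\in J$, the *staircase* $\gamma_u$ runs horizontally to $(u,-\infty)$, vertically to $(u,\infty)$, and then horizontally.

Let $t\in\Delta^s$ and $\gamma_u(t_j)=(a_j,b_j)$. Suppose the first $i-1$ points lie on the first segment, the next $q\ge 0$ on the vertical segment, and the rest on the last. Set
$$(x\#_uy)^s(t)=x^{s-q+1}(a_1,\dots,a_{i-1},u,a_{i+q},\dots,a_s)\circ_i y^q(b_i,\dots,b_{i+q-1}).\tag{1}$$
A point at a corner can be assigned to either adjacent segment. The results agree, by compatibility with cofaces and the identities
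$$(x\circ_i\mu)\circ_{i+1}y=x\circ_i(\mu\circ_2y),\qquad (x\circ_i\mu)\circ_iy=x\circ_i(\mu\circ_1y).$$
So (1) is continuous, and operad associativity shows that it commutes with cofaces.

Put $xy=x\#_\infty y$. This applies $\mu$ to the values of $x$ and $y$ on two consecutive copies of $J$, and is defined on each $\mathbf B_k$. It is associative and unital up to reparametrization of $J$, hence up to homotopy. The unit $\mathbf e$ is the constant sequence of iterates of $\mu$.

Also $x\#_{-\infty}y=yx$. Thus the paths $u\mapsto x\#_uy$ and $u\mapsto y\#_ux$ form a loop. Writing the sphere coordinates of $x$ first throughout, this loop defines $\omega$.

The same formula defines $\omega:S^1\times T^2\to T$. It also defines an operation on $T_2$, because codegeneracies let us rewrite the case $q=0$ of (1) as $x^s(a_1,\dots,a_s)$. Note that $\mathbf e\#_u\mathbf e=\mathbf e$.

### 2.3. Evaluation

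Let $\mathcal E$ be the space of pairs $(f,\tilde f)$, where $f$ is as in the definition of $\mathcal K$ but has any framing, and $\tilde f:\mathbb R\times D^2\to PG$ is a lift of $Df$ that is trivial outside $[-1,1]\times D^2$. The chain rule lifts $\xi$ to $\mathcal E$.

A lift $\tilde f$ exists exactly when the framing number is even. Indeed, both its parity and the class of $t\mapsto Df(t,0)$ in $\pi_1G$ are invariant under crossing changes, and they agree on twisted unknots. The projection $(f,\tilde f)\mapsto f$ is a fibration whose nonempty fibres are equivalent to the connected space $\Omega^2G$.

For $P,P'\in\mathbb R\times D^2$, put
$$M_f(P,P')=\int_0^1Df\big(P+r(P'-P)\big)\,dr,$$
so that $f(P')-f(P)=M_f(P,P')(P'-P)$. Since $Df-1$ has compact support, $M_f$ extends continuously to $(J\times D^2)^2$, with value $1$ when either point is at infinity.

Let $v_f(t,t')$ be the direction of $M_f((t,0),(t',0))e_1$. It is the secant direction of the core of $f$, extended by the tangent direction and by $e_1$ at infinity. Define $ev:\mathcal E\to T$ by
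$$ev(f)^s(t)=\big((v_f(t_i,t_j))_{i<j};\ (\tilde f(t_i,0))_i\big).$$
This depends only on the core and the lifted frame along it, and makes sense for any compact support.

**Lemma 2.1.** We have $ev\circ\xi\simeq\omega\circ(1\times ev\times ev)$.

*Proof.* For $u\in\mathbb R$ and $0<\epsilon\le1$, consider the monotone path $a=u+\epsilon b$ in $J^2$. This family extends continuously to $(u,\epsilon)\in J\times[0,1]$, with value $\gamma_u$ when $\epsilon=0$ or $u=\pm\infty$. Given $f,g\in\mathcal E$ and $t\in\Delta^s$, put
$$P_i=(a_i,0)+\epsilon\big(g(b_i,0)-(b_i,0)\big)\in J\times D^2,$$
where the difference is zero for infinite $b_i$. Define $\Phi_{u,\epsilon}(f,g)^s(t)$ to have frames $\tilde f(P_i)\tilde g(b_i,0)$, and to have the directions of the vectors
$$M_f(P_i,P_j)\,v_g(b_i,b_j).$$

These vectors are nonzero. For finite $u$ and $\epsilon>0$, they are positive multiples of secants or tangents of the embedded curve $f\circ P$. On a staircase there are three cases.

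* If $a_i$ or $a_j$ is infinite, the matrix is $1$.
* If $a_i=a_j$ is finite, the matrix is $Df(a_i,0)$.
* Otherwise $v_g(b_i,b_j)=e_1$, and the vector is a positive multiple of a secant of the core of $f$.

So $\Phi$ is a continuous family in $T$. On a staircase it equals $ev(f)\#_uev(g)$. Therefore the loop defining $\omega$ is homotopic to the loop made of $\Phi_{u,1}(f,g)$ and $\Phi_{u,1}(g,f)$.

Let $g_u$ be $g$ conjugated by translation through $u$. Then $\Phi_{u,1}(f,g)$ and $\Phi_{-u,1}(g,f)$ are $ev(f\circ g_u)$ and $ev(g_u\circ f)$, both reparametrized by $t\mapsto a$. They agree for $|u|\ge2$, so those parts of the loop cancel. For $|u|\le2$, the reparametrization can be removed, since increasing homeomorphisms of $J$ form a contractible space.

What remains is the evaluation of $f\circ g_u$ as $u$ runs from $-2$ to $2$, followed by that of $g_u\circ f$ as $u$ runs back. Up to rescaling the long axis, this is Budney's operation for one square travelling around another of the same size. All these homotopies are continuous in $f$ and $g$. ∎

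Let $\mathcal E_0\subset\mathcal E$ be the part over $\mathcal K$, and let $w:\mathcal E\to T_2$ be the truncation of $ev$.

**Lemma 2.2.** Projection and $w$ give a weak equivalence $\mathcal E_0\to\mathcal K\times T_2^0$, where $T_2^0$ is the component of $\mathbf e$.

*Proof.* A point of $T_2$ consists of a based loop $x^1$ in $PG$ and a map $\Delta^2\to S^2$. The latter equals $e_1$ on two sides, and the direction of $x^1(t)(1)e_1$ on the diagonal. Glue on the square given by the directions of $x^1(t)(r)e_1$. Since $\Omega PG$ is contractible, this gives an equivalence $T_2\simeq\Omega^2S^2$.

In a crossing change $f_u$ from negative to positive, the map
$$(u,t,t')\longmapsto f_u(t',0)-f_u(t,0),\qquad t<t',\tag{2}$$
has one transverse zero, always of the same sign. So the degree of $w$ changes by a fixed $\pm1$, while the framing number changes by $2$. Every evenly framed knot is related to the identity by isotopies and crossing changes. Hence the degree of $w$ is $\pm\frac12$ times the framing number, and $w(\mathcal E_0)\subset T_2^0$.

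On a fibre over $\mathcal K$ only the glued square varies. There $w$ is, up to equivalence, a translate of $\Omega^2G\to\Omega^2S^2$. This is an equivalence onto a component, because the fibre of $G\to S^2$ is homotopy equivalent to a circle. ∎

Let $\sigma:\mathcal K\to\mathcal E_0$ correspond to $(\mathrm{id},\mathbf e)$. The maps $\sigma\xi$ and $\xi(1\times\sigma\times\sigma)$ have homotopic projections to $\mathcal K$. Both become null-homotopic in $T_2$, by Lemma 2.1 and the identity $\mathbf e\#_u\mathbf e=\mathbf e$. So they are homotopic. Also $\sigma$ preserves the unit up to homotopy.

Let $\tau$ be induced by $ev\circ\sigma$. Lemma 2.1 shows that $\tau$ commutes with $\omega$ and with the product. This proves Theorem A. ∎

## 3. Symbols

From now on homology is rational unless stated otherwise.

The operad $\mathsf P=H_*\mathcal O$ is the Poisson operad with bracket of degree two [Co]. Let $HH=\bigoplus_pHH^p$ be the cohomology of $(\mathsf P(\bullet),\delta)$, where $\delta$ is the alternating sum of cofaces. An element of $H_{2n}\mathcal O(p)$ has *order* $n$ and *degree* $2n-p$.

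The product on $HH$ is induced by $\mu$. Up to an overall sign, the Gerstenhaber bracket of $x\in\mathsf P(p)$ and $y\in\mathsf P(q)$ is
$$[x,y]=\sum_{i=1}^p(-1)^{i-1+q(p-i)}x\circ_iy+(-1)^{pq}\sum_{j=1}^q(-1)^{j-1+p(q-j)}y\circ_jx.\tag{3}$$
Overall signs of products and brackets will not matter.

We use the theorem that the cosimplicial chain complex $C_*(\mathcal Q^\bullet;\mathbb R)$ is weakly equivalent to its homology [ST, Corollary 1.5; Mo]. It rests on [LV] and holds in dimension three.

The chains on $\mathbf B_k$ are the total complex of $C_*\mathcal O(0)\to\dots\to C_*\mathcal O(k)$. So over $\mathbb R$ the tower has the homology of the truncations of $(\mathsf P(\bullet),\delta)$. Put
$$R=\varprojlim_kH_*\mathbf B_k,\qquad F^pR=\ker(R\to H_*\mathbf B_{p-1}),\qquad F^0R=R.$$
The following consequences can be checked after extending scalars, so they hold over $\mathbb Q$.

* $R$ and $H_*\mathbf B_{k+1}$ have the same image in $H_*\mathbf B_k$.
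* The natural map $F^pR/F^{p+1}R\to HH^p$ is an isomorphism.

The image of $z\in F^pR$ in $HH^p$ is its *symbol*. To compute it, lift $z$ to the fibre of $\mathbf B_k\to\mathbf B_{p-1}$ for some $k>p$, and take the component of arity $p$.

The ring $R$ is graded-commutative, by the homotopy $\#_u$. The map $\omega$ gives it a bracket, and $\tau_*:H_*\mathcal K\to R$ preserves both operations.

**Lemma 3.1.** Let $z\in F^pR$ and $z'\in F^qR$, with $p,q\ge1$. Then $zz'\in F^{p+q}R$ and $[z,z']\in F^{p+q-1}R$. Their symbols are, up to sign, the product and bracket of the symbols of $z$ and $z'$.

*Proof.* Consider sequences $x,y$ that are trivial below arities $p,q$ respectively. Then $xy$ is trivial below arity $p+q$. In that arity it is supported on one copy of $\Delta^p\times\Delta^q$, where it equals $\mu(x^p,y^q)$.

Similarly, (1) is trivial below arity $s=p+q-1$. On $J\times\Delta^s$ it is supported on $p$ copies of $\Delta^p\times\Delta^q$ with disjoint interiors. On the $i$-th copy it equals $x^p\circ_iy^q$. To compare orientations, move $u$ past $i-1$ coordinates, and move the $q$ coordinates $b_j$ past $p-i$ coordinates. This gives the first sum in (3).

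The other half of the loop gives the second sum. Its factor $(-1)^{pq}$ comes from exchanging the simplices. No other signs occur, since $H_*\mathcal O$ lies in even degrees. ∎

**Lemma 3.2.** Take an evenly framed singular long knot with $n$ transverse double points. Suppose the $j$-th joins positions $a_j<b_j$ among the $2n$ preimages. The alternating sum of its resolutions maps under $ev$ into $F^{2n}R$. Up to a sign depending only on $n$, its symbol is
$$\operatorname{sgn}(a_1,b_1,\dots,a_n,b_n)\prod_j\{x_{a_j},x_{b_j}\},\tag{4}$$
where $\{\,,\}$ is the bracket in $\mathsf P$.

*Proof.* Let $p_j<p_j'$ be the parameters of the $j$-th double point. Let $f_u$, for $u\in[-1,1]^n$, be the small perturbations in which $u_j$ resolves it. Extend the lifted frame continuously in $u$. Then $ev(f_u)^s(t)$ is defined unless, for some $j$, we have $u_j=0$ and both $p_j,p_j'$ occur in $t$.

Choose a based homotopy $h_r:S^1\to S^1\wedge[-1,1]_+$ as follows. For $r\ge\frac12$, traverse $S^1$ forwards with label $2r-1$, then backwards with label $1-2r$. As $r$ decreases from $\frac12$ to $0$, contract this loop, keeping the label $0$.

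Let $\psi$ be a narrow tent function with $\psi(0)=1$, and put
$$\phi_j(t)=\min\big(\max_i\psi(t_i-p_j),\ \max_i\psi(t_i-p_j')\big),$$
with empty maxima equal to zero. These functions are unchanged by cofaces.

For each $t$, compose $h_{\phi_1(t)}\wedge\dots\wedge h_{\phi_n(t)}$ with $u\mapsto ev(f_u)^s(t)$. The composite is defined, since the label $u_j=0$ occurs only when $\phi_j(t)\le\frac12$. We obtain an element of $\pi_0\mathbf B_k$. Deforming each $\phi_j$ linearly to $1$ shows that it is the alternating sum of resolutions.

This representative is trivial unless each of the $2n$ special parameters has some $t_i$ nearby. So it is trivial below arity $2n$. In arity $2n$, ignoring the contractible frames, it is a smash product of $n$ maps followed by
$$\prod_j\mathrm{Conf}_2(U_j)\to\mathrm{Conf}_{2n}(\mathbb R^3),$$
where the $U_j$ are disjoint balls around the double points.

In the $j$-th factor, the labels $u_j=\pm(2\phi_j-1)$ over $\{\phi_j\ge\frac12\}$ form a sphere around the transverse zero of (2). That factor therefore represents a generator of $H_2\mathrm{Conf}_2(U_j)$, with a fixed sign. Reordering the coordinates of $\Delta^{2n}$ gives the sign in (4). ∎

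## 4. Graphs

### 4.1. Graphs on a line

Consider graphs with *external* vertices ordered along a line and *internal* vertices of valence at least three. Multiple edges are allowed, and each component must contain an external vertex.

These graphs span Kontsevich's differential graded operad. Composition inserts one graph at an external vertex of another, and reattaches the loose half-edges in all ways. The differential $\partial$ splits off a new internal vertex in all ways. The map from $\mathsf P$ that sends the bracket to an edge is a quasi-isomorphism of operads [Ko, LV]; see [T2] and [W1, §3] for the version with multiple edges.

So $HH$, with its product and bracket, is the homology of the normalized Hochschild complex $(\mathsf C,\partial+\delta)$ of this operad. That complex is spanned by graphs with no isolated external vertex. The *arity* of a graph is its number of external vertices. Its order is the number of edges minus the number of internal vertices, and its degree is
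$$\sum_{v\text{ internal}}(\operatorname{val}v-3)+\sum_{u\text{ external}}(\operatorname{val}u-1).$$

The usual signs can be written as follows. An orientation is a word listing all vertices and half-edges, treated as anticommuting symbols. A term of $\partial$ prefixes $v'ee'$, where $v'$ is the new vertex and $e,e'$ are the halves of the new edge, with $e'$ at $v'$.

The bracket of graphs oriented by $o$ and $o'$ is a sum over the external vertices $u$ of either graph. One inserts the other graph at $u$, moves $u$ to the front of $oo'$, and deletes it. On $\mathsf P$ this is (3).

Graphs of degree zero are Jacobi diagrams on a line. Orient one by the product of the words $uh_u$ at external vertices and $vh_1h_2h_3$ at internal vertices, with the half-edges in cyclic order. The boundaries are then the STU and IHX relations. This is the standard identification of the degree-zero part of $HH$ with the algebra $\mathcal A$ of chord diagrams modulo the four-term relation. Under it, (4) is the chord diagram of the singular knot, up to a sign depending only on $n$.

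**Lemma 4.1.** Let $D\in\mathcal A$ be a rational combination of connected Jacobi diagrams of order $n\ge2$. There is a knot $K\in\mathcal K$ such that $\tau_*(K-1)\in F^{2n}R$ has symbol $cD$, with $c\ne0$.

*Proof.* We use the framed Kontsevich integral $Z$, normalized to be multiplicative; see [CDM]. It is rational and group-like. Let $I_n$ be the span of the alternating sums of resolutions of evenly framed knots with $n$ double points. Then $Z$ induces an isomorphism $I_n/I_{n+1}\cong\mathcal A_n$ that sends each such sum to its chord diagram.

On zero-framed knots, the truncation of $\log Z$ is additive. Its image spans the space of connected diagrams of orders $2,\dots,n$. This image is a group, because knots modulo invariants of order at most $n$ form a group [Gu]. It therefore contains a nonzero integer multiple of $D$.

For a knot $K$ with this value, $K-1$ lies in $I_n$ and has that multiple as its chord diagram. Apply Lemma 3.2 to $I_n$ and $I_{n+1}$. ∎

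### 4.2. Hairy graphs

Let $(\mathsf H,\partial)$ be the complex of graphs whose external vertices are univalent and unordered. Their edges are called *legs*. Let $\iota:\mathsf H\to\mathsf C$ average over the orders of the external vertices, keeping the orientation word. It is a chain map, and $\delta\iota=0$.

Let $\operatorname{pr}:\mathsf C\to\mathsf H$ forget the order if all external vertices are univalent, and be zero otherwise. The Hochschild–Kostant–Rosenberg theorem says that $\iota$ and $\operatorname{pr}$ induce inverse isomorphisms between $\mathsf H$ and $H(\mathsf C,\delta)$.

Indeed, fix a graph with $h$ labelled free ends. Its attachments to the line form the multilinear part of the cobar complex of a symmetric coalgebra, whose cohomology is the sign representation in arity $h$. Now take coinvariants. Since $\mathsf C$ is finite-dimensional in each order, it follows that $\iota$ is a quasi-isomorphism for the total differential.

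For connected hairy graphs with an internal vertex, omit the even words $uh_u$ from orientations. The remaining word has the parity of the degree. Define $\langle f,g\rangle$ as the sum over all ways to attach a leg of either graph to an internal vertex of the other. Each term has orientation $\nu\,o_f\,o_g$, where $\nu$ is the newly attached half-edge.

The sign rule above gives $\operatorname{pr}[\iota f,\iota g]=\langle f,g\rangle$, since terms that attach a leg to an external vertex are killed by $\operatorname{pr}$. The bracket descends to $\delta$-cohomology. Hence $\operatorname{pr}$ takes iterated brackets of elements $\iota f$ to the corresponding iterated brackets $\langle\,,\rangle$.

**Lemma 4.2.** Take a family of iterated brackets of connected unitrivalent graphs, each graph having an internal vertex. Suppose the family is linearly independent in $H(\mathsf H)$. Then the corresponding iterated Gerstenhaber brackets belong to a set of free generators of the graded-commutative algebra $HH$, homogeneous in order and degree.

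*Proof.* Filter $HH$ by letting $N_h$ be the image under $\iota$ of the classes with at most $h$ legs.

Let $c\in\mathsf C$ be a cycle of arity at most $h$. Its top component has the form $c_h=\iota\operatorname{pr}c_h+\delta b$. The equation $\partial c_h+\delta c_{h-1}=0$ shows that $\iota\,\partial\operatorname{pr}c_h$ is $\delta$-exact, hence zero. So
$$c-\iota\operatorname{pr}c_h-(\partial+\delta)b$$
is a cycle of smaller arity. By induction, $[c]\in N_h$, and $[c]\equiv[\iota\operatorname{pr}c_h]$ modulo $N_{h-1}$.

Under disjoint union, $H(\mathsf H)$ is the free graded-commutative algebra on the homology of connected graphs. Extend the given family to a basis of the latter, homogeneous in order, degree and number of legs. Lift the given elements to $\mathsf C$ as iterated brackets, and lift the others by $\iota$.

All these lifts are cycles of a single arity, and $\operatorname{pr}$ takes their products to disjoint unions. Their monomials therefore give a basis of the associated graded of $N_\bullet$, and hence of $HH$. ∎

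## 5. Detecting brackets by braid groups

### 5.1. Ribbon graphs

A ribbon graph has a cyclic order at each vertex. It thickens to an oriented surface whose boundary circles are its *faces*. A *corner* is a gap between consecutive half-edges at an internal vertex.

Orient ribbon graphs as above, and let $\partial$ use the splittings that respect cyclic orders. Summing over all cyclic orders defines a chain map $\Theta$ from connected hairy graphs to ribbon graphs. Indeed, cyclic orders at the two ends of a new edge are equivalent to a compatible cyclic order at the unsplit vertex.

Moreover,
$$\Theta\langle f,g\rangle=\langle\Theta f,\Theta g\rangle,$$
where the bracket on the right attaches a leg of either graph at a corner of the other.

The *label* of a face is its number of legs. The *type* of a ribbon graph of genus zero is the monomial $\prod y_{\text{label}}$, taken over its faces, in variables $y_0,y_1,\dots$. The differential preserves genus and type.

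For $k\ge1$ and a monomial $m$ of degree at least two, let $\mathsf R(k,m)$ be the following complex. It is spanned by connected ribbon graphs of genus zero with a distinguished *outer* face of label $k$, whose other faces have type $m$.

Let $S$ be the corresponding surface, with the ends of the legs marked on its boundary. Let $M$ be the group of isotopy classes of orientation-preserving homeomorphisms that preserve the marked set and the outer circle. Let $\Gamma(m)\subset M$ be the subgroup fixing the outer circle pointwise. It does not depend on $k$.

The group $M$ is generated by $\Gamma(m)$ and a central element $\rho$, supported in a collar, which advances the outer marked points by one step. The power $\rho^k$ is the outer Dehn twist. Thus $\Gamma(m)$ is normal of finite index, and $H_*\Gamma(m)\cong H_*M$.

We use the ribbon graph theorem in the following form [Ha, Cos]. A *spine* of $S$ is an embedded graph onto which $S$ deformation retracts, with legs ending exactly at the marked points and all other vertices at least trivalent. Isotopy classes of spines index the cells of a contractible regular cell complex. The cells are products of associahedra, their facets correspond to vertex splittings, and $M$ acts with finite stabilizers.

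Let $\widetilde{\mathsf R}(k,m)$ be the complex of oriented spines. Augment it by sending each trivalent spine with orientation $\prod_v vh_1h_2h_3$ to $1$. The two splittings of a four-valent vertex have opposite augmentations, because a cyclic permutation of four half-edges is odd.

This augmented complex has incidence numbers $\pm1$ on facets, so it is the cellular complex for suitable orientations of the cells. It is therefore a projective resolution of $\mathbb Q$ over $\mathbb QM$. Its coinvariants are $\mathsf R(k,m)$. Hence
$$H_*\mathsf R(k,m)\cong H_*\Gamma(m).\tag{5}$$

Placing two discs with holes side by side defines a product
$$H_*\Gamma(m)\otimes H_*\Gamma(m')\to H_*\Gamma(mm').$$
The central outer Dehn twist defines a homomorphism $\mathbb Z\times\Gamma(m)\to\Gamma(m)$, and so an operator $\Lambda$ of degree one.

Let $\langle\,,\rangle_{\rm out}$ be the part of the bracket that uses only outer legs and outer corners.

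**Lemma 5.1.** Let $k,l\ge2$, and let $F\in\mathsf R(k,m)$ and $F'\in\mathsf R(l,m')$ be homogeneous cycles. Under (5),
$$\langle F,F'\rangle_{\rm out}=\pm\, l\,(\Lambda F)F'\ \pm\ k\,F(\Lambda F')\ \pm\ \frac{kl}{k+l-1}\,\Lambda(FF').\tag{6}$$

*Proof.* Let $F*F'$ be the sum over all ways to join an outer leg of $F$ to an outer leg of $F'$, with orientation $o_Fo_{F'}$. Let $\chi F$ be the sum over all ways to add a leg $\nu$ at an outer corner, with orientation $\nu o_F$. Then
$$\langle F,F'\rangle_{\rm out}=\chi F*F'+(-1)^{|F|}F*\chi F'-\chi(F*F').\tag{7}$$
Indeed, the terms that join the new leg give the left side, and all other terms cancel. It remains to identify $*$ and $\chi$ on homology.

*The operation $*$.* Each of the $kl$ choices of legs gives a chain map on spines. It preserves augmentations and is equivariant for $\Gamma(m)\times\Gamma(m')\to\Gamma(mm')$, up to conjugation in the target. By uniqueness of maps of projective resolutions, it induces the product. So $*$ induces $kl$ times the product.

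*The operation $\chi$.* Number the outer marked points $1,\dots,k$. Define two families of $\Gamma(m)$-equivariant maps $\widetilde{\mathsf R}(k,m)\to\widetilde{\mathsf R}(k+1,m)$, for $1\le j\le k$.

* The map $\alpha_j$ forks leg $j$ into two legs at a new trivalent vertex. Orient that vertex by its cyclic order. Then $\alpha_j$ is a chain map preserving the augmentation.
* The map $\chi_j$ adds a leg at each corner in the gap following leg $j$, and sums the results.

In both cases, identify the new marked surface with the standard one in a collar, keeping fixed a boundary point just before leg $1$.

Consider $\partial\chi_j+\chi_j\partial$. The terms cancel in pairs, except for those that split off $\nu$ together with exactly one adjacent old half-edge $h$.

Suppose first that $h$ belongs to an internal edge $\{h,h'\}$. Then the same spine arises from the corner at the other end of that side of the edge. Along the subdivided edge, the two terms have half-edges $(e,e',h,h')$ and $(h,h',e',e)$. These lists differ by a 4-cycle, so the terms cancel.

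The two terms at the ends of the gap remain. In them $h$ belongs to a leg, and they fork that leg. Writing $o_F=ho'$, each has orientation
$$v'ee'\nu h\,o'=-(v'e'\nu h)\,e\,o'.$$
The new leg $\nu$ lies on opposite sides of $h$ at the two ends. Hence
$$\partial\chi_j+\chi_j\partial=\pm(\alpha_{j+1}-\alpha_j),$$
with a sign independent of $j$.

Here $\alpha_{k+1}$ denotes the last end of the last gap. It forks leg $1$, but its two branches occupy positions $0,1$ on the universal cover of the outer circle, whereas those of $\alpha_1$ occupy positions $1,2$. Every other outer leg is also one position earlier. Thus $\alpha_{k+1}=\rho^{-1}\alpha_1$, where $\rho$ is the fractional twist for $k+1$ marked points.

So $\sum_j\chi_j$ is, up to sign, an equivariant chain homotopy from $\alpha_1$ to $\rho^{-1}\alpha_1$. Give $\mathbb R$ the cell structure with integer vertices. These data extend to an augmentation-preserving chain map
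$$C_*(\mathbb R)\otimes\widetilde{\mathsf R}(k,m)\to\widetilde{\mathsf R}(k+1,m),$$
equivariant for $\mathbb Z\times\Gamma(m)$, where $1\in\mathbb Z$ acts on the target by $\rho^{-1}$.

By uniqueness of maps of resolutions, $\chi$ induces, up to sign, the Pontryagin product with $\rho$. Since $\rho^{k+1}$ is the outer Dehn twist, $\chi_*=\pm\Lambda/(k+1)$. Substitution in (7) gives (6). ∎

### 5.2. Prisms

Call a partition $\lambda=(\lambda_1>\lambda_2\ge\dots\ge\lambda_r)$ *admissible* if $r\ge2$ and all parts are positive and even.

Take the edge graph of the prism over a $2r$-gon, and select every second vertical edge. Attach $\lambda_i$ legs to the $i$-th selected edge, each at a new trivalent vertex. Call the result $D_\lambda$. It is connected and unitrivalent, so it is a cycle of degree zero. Its order is $2r+|\lambda|$. Put
$$m_\lambda=y_{\lambda_2}\cdots y_{\lambda_r}\,y_0^{r+2}.$$
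Order monomials lexicographically, comparing exponents of variables of larger index first.

Fix a set $V$ of positive integers. Collapse the inner boundary circles to points, keep those whose labels lie in $V$, and colour them by their labels. This maps each $\Gamma(m)$ to a coloured braid group.

By [Co], the direct sum of the homologies of these braid groups is the free Gerstenhaber algebra on generators $z_v$ of degree zero, for $v\in V$. Write $q_V$ for the induced map to this algebra. It preserves products, and takes $\Lambda$ to the rotation operator, which we also call $\Lambda$. By [Ge], the bracket there satisfies
$$\pm[a,b]=\Lambda(ab)-(\Lambda a)b-(-1)^{|a|}a\,\Lambda b.\tag{8}$$

**Proposition 5.2.** Let $\lambda^1,\dots,\lambda^j$ be admissible partitions, not necessarily distinct. Suppose that exactly one part of $\lambda^i$ after the first lies in $V$, and call it $v_i$. Let $L$ be an iterated bracket with $j$ entries, and put
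$$k=1+\sum_i(\lambda^i_1-1),\qquad m=\prod_i m_{\lambda^i}.$$
Then every term of genus zero in $\Theta L(D_{\lambda^1},\dots,D_{\lambda^j})$ has type at most $y_km$. In the component of type $y_km$, take the unique face of label $k$ as outer. The map $q_V$ sends the class of this component to a nonzero multiple of $L(z_{v_1},\dots,z_{v_j})$.

*Proof.* First let $j=1$. The prism is planar and 3-connected. By Whitney's theorem it has exactly two ribbon structures of genus zero, which are mirror images. Each leg can then be placed on either side of its edge.

The selected edges border disjoint pairs of faces. So the largest type is $y_{\lambda_1}m_\lambda$, and it occurs exactly when the legs on each selected edge all lie on one side.

There are $2^{r+1}$ such ribbon structures. Any two differ at an even number of vertices, since the prism has $4r$ vertices and each $\lambda_i$ is even. They therefore have the same augmentation, and their sum maps to $\pm2^{r+1}z_{v_1}$.

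Now suppose that two iterated brackets satisfy the proposition, with leading types $y_km$ and $y_lm'$ and leading components $F,F'$. Attaching a leg at a corner adds the genera. It merges two faces, of labels $a$ and $b$, into one of label $a+b-1$, and leaves all other faces unchanged.

In genus zero, all labels in the first factor are at most $k$, and all labels in the second are at most $l$. Since $k,l\ge2$, the unmerged faces have labels less than $k+l-1$. The merged face reaches that label only when $a=k$ and $b=l$. In that case the remaining type is at most $mm'$, with equality only for terms of $F$ and $F'$.

So all types are at most $y_{k+l-1}mm'$, and the component of that type is exactly $\langle F,F'\rangle_{\rm out}$.

An iterated bracket of $i$ generators $z_v$ has degree $i-1$ and lies in the homology of a braid group on $i$ strands. That homology vanishes in degree $i$. Hence $\Lambda q_VF=\Lambda q_VF'=0$. Equations (6) and (8) now give
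$$q_V\langle F,F'\rangle_{\rm out}=\pm\frac{kl}{k+l-1}\,[q_VF,q_VF'].$$
This completes the induction. ∎

**Corollary 5.3.** Each of the following families is linearly independent in $H(\mathsf H)$.

1. The brackets obtained from a monomial basis of the free Lie algebra on $z_2,z_4,\dots$, with bracket of degree one, by replacing $z_{2j}$ with $D_{(2j+2,2j)}$.
2. For fixed $d\ge0$, the elements $(\operatorname{ad}D_{(4,2)})^dD_{\lambda(\eta)}$. Here $\eta=(\eta_1\ge\dots\ge\eta_j)$ ranges over the nonempty partitions with all parts at least $4$, and
$$\lambda(\eta)=(2\eta_1,\ 2\eta_2-2,\ \dots,\ 2\eta_j-2,\ 4).$$

The element indexed by $\eta$ in the second family has degree $d$ and order $2|\eta|+8+10d$.

*Proof.* Given a linear relation, apply $\Theta$ and take the component of genus zero with the largest leading type that occurs.

For the first family, take $V$ to be all positive integers. The leading type determines the multiset of entries. Basis monomials with the same multiset map under $q_V$ to nonzero multiples of distinct basis elements.

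For the second, take $V=\{2,4\}$. Different $\eta$ give different leading types. Each leading component maps to a nonzero multiple of $(\operatorname{ad}z_2)^dz_4$. This is nonzero, since the word $z_2^dz_4$ has coefficient $\pm1$ in its expansion in the enveloping algebra.

In both cases the relation must be trivial. The orders follow from the formula $2r+|\lambda|$ and the additivity of order under brackets. ∎

## 6. Proofs of Theorems B, C and D

*Proof of Theorem D.* A free Gerstenhaber algebra is the free graded-commutative algebra on the corresponding free Lie algebra. So Corollary 5.3(1) and Lemma 4.2 show that the classes $\iota D_{(2j+2,2j)}$ generate a free Gerstenhaber subalgebra of $HH$.

Changing the degree of the Poisson bracket by an even number changes no signs. For $N\ge4$, the real homology of long knots modulo immersions is isomorphic, as a Gerstenhaber algebra, to the Hochschild homology of the Poisson operad with bracket of degree $N-1$ [ST, Corollary 1.6]. This gives the second statement. ∎

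For the remaining theorems, use Lemma 4.1 to choose a knot $K_\lambda$ for each $\iota D_\lambda$. Take either family of Corollary 5.3. For each member $L$, let $c_L\in H_*(\mathcal K;\mathbb Z)$ be the corresponding iterated Browder bracket of the classes $K_\lambda-1$.

Suppose $L$ has order $n$ and degree $d$. By Lemma 3.1, $\tau_*c_L\in F^{2n-d}R$, and its symbol is a nonzero multiple of the corresponding bracket in $HH$.

By Lemma 4.2, these symbols belong to a set of free generators of $HH=\operatorname{gr}R$. Lift the other generators arbitrarily. Since $R$ is complete and graded-commutative, we obtain:

$(\ast)$ *The ring $R$ is the completion of a free graded-commutative algebra on a set that contains all the $\tau_*c_L$. The filtration of a monomial is the sum of the filtrations of its factors.*

*Proof of Theorem C.* Put $K_j=K_{(2j+2,2j)}$ and use the first family. Brackets with the unit vanish. So the free Gerstenhaber algebra on the $K_j$ is the free graded-commutative algebra on the basis Lie monomials in the $K_j-1$. By $(\ast)$ it injects into $R$.

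A nonzero element of $R$ is nonzero in some $H_*\mathbf B_k$. Since $\mathbf B_k$ is finite, an integral cohomology class detects it. Finally, $H_*\mathcal C_2(r)$ is the multilinear part of the free Gerstenhaber algebra on $r$ generators [Co]. Dualizing its injection into $R$ gives the last assertion. ∎

*Proof of Theorem B.* Use the second family. For a member $L$ of order $n_L$, put $p=2n_L-d$. Let $\varphi_L:R\to\mathbb Q$ take the coefficient of the generator $\tau_*c_L$ in $(\ast)$. It vanishes on $F^{p+1}R$, and it satisfies
$$\varphi_L(\tau_*c_{L'})=\delta_{LL'},\qquad \varphi_L(xy)=\varphi_L(x)\varepsilon(y)+\varepsilon(x)\varphi_L(y),$$
where $\varepsilon:R\to H_*\mathbf B_0=\mathbb Q$ is the augmentation.

Extend $\varphi_L$ from $R/F^{p+1}R\subset H_*\mathbf B_p$ to a class $\beta_L\in H^d(\mathbf B_p;\mathbb Q)$. Since $H_*\mathbf B_{p+1}$ and $R$ have the same image in $H_*\mathbf B_p$, the pullback of $\beta_L$ to $\mathbf B_{p+1}$ is primitive.

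The spectra are finite. So a nonzero multiple of $\beta_L$ lifts to an integral class, and after a further multiple the primitivity identity on $\mathbf B_{p+1}\wedge\mathbf B_{p+1}$ holds integrally. Applying $\tau^*$ gives a primitive integral Bott–Taubes class of order at most $n_L$. These classes pair diagonally with the $c_L$, with nonzero diagonal entries, so they are linearly independent.

It remains to count them. Put $t=\lfloor(n-8-10d)/2\rfloor$, and let $P(t)$ be the number of partitions of $t$. Deleting the parts $1,2,3$ shows that there are at least
$$\frac{P(t)}{(t+1)^3}-1$$
allowed partitions $\eta$ with $|\eta|\le t$. Each gives a class of order at most $n$. By the Hardy–Ramanujan formula,
$$\log P(t)\sim\pi\sqrt{2t/3}\sim\pi\sqrt{n/3}.$$
This proves the bound.

Finally, linearly independent primitive elements of a graded-commutative bialgebra over $\mathbb Q$ generate a free graded-commutative algebra [MM]. Apply this to the subalgebra of $H^*(\mathcal K;\mathbb Q)$ generated by our classes for all $d$. ∎
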